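\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Def}{Definition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Not}[Def]{Notation}

\numberwithin{equation}{section}

\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}

\newcommand{\proofbeg}{\noindent{\bf Proof:\ }}
\newcommand{\pend}{\hfill$\blacksquare$}

\begin{document}
\title[Primitive Idempotents by Factorisation]{A short Proof of the Formulas
for primitive Idempotents in Frobenius Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Neunh\"offer and Scherotzke, which
express primitive idempotents of a Frobenius algebra through the matrix
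entries of a projective indecomposable module. The sum in their first formula
is a product of two elements of the algebra, and the theorem follows on
multiplying these in the opposite order. The second formula is the image of
the first under the inverse of the Nakayama automorphism.

We then recall how the formulas detect trivial columns of a decomposition
matrix.
\end{abstract}

\maketitle

\section{Introduction}

In a split semisimple algebra, an irreducible matrix representation and a pair
of dual bases are all that is needed to write down primitive idempotents.
Neunh\"offer and Scherotzke \cite[Theorem~14]{NS} found corresponding formulas
for every split Frobenius algebra $H$. They replace the irreducible
representation by a projective indecomposable module $P$ with a basis adapted
to its socle and head. Their proof derives generalised Frobenius-Schur
relations from the averaging operator, and invokes the Gasch\"utz-Ikeda
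theorem to see that the normalising constant is non-zero. For each of the two
formulas it then determines the action on all simple modules, lifts an
idempotent modulo the radical, and identifies the resulting projective module
by its head.

In this paper we prove the same theorem by a direct calculation inside $H$.
Write $P=eH$. The sum in the first formula turns out to be a product $up$ with
$u\in He$ and $p\in eH$. The reversed product $pu$ lies in the local algebra
$eHe$, and a single line shows that its residue is non-zero. This residue is
the normalising constant, and left multiplication by $p$ is the required
isomorphism onto $P$. No averaging is involved, and the second formula needs
no separate calculation.

The formulas and the choice of basis are those of \cite{NS}, the only earlier
proof known to us. Orthogonality relations for Frobenius algebras go back to
Nesbitt, Nakayama and Brauer, see \cite{Nak} and \cite{Brauer}, and Fossum
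\cite{Fossum} treats some of them without matrices. Our two tools are old as
well. One is the duality between $He$ and $eH$; compare \cite{Broue} for the
systematic use of such dualities in symmetric algebras. The other is the
passage from $up$ to $pu$, familiar from Jacobson's lemma and Cline's formula
(see for example \cite{Mosic}). Our contribution is the observation that these
two tools suffice.

Section~\ref{bases} contains the setting of the theorem. In
Section~\ref{factor} we factorise the sums and compute the reversed products,
and in Section~\ref{primidpot} we state and prove the theorem.
Section~\ref{appldec}, on which nothing else depends, gives the application to
decomposition maps.

\section{Adapted bases}
\label{bases}

Throughout, $H$ is a finite-dimensional associative algebra with $1$ over a
splitting field $K$, and $J:=\rad(H)$. Modules are finite-dimensional right
modules.

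\begin{Def}[Frobenius algebra]
A linear form $\tau$ on $H$ makes $H$ a {\bf Frobenius algebra} if the
bilinear form $(x,y)\mapsto\tau(xy)$ is non-degenerate. The {\bf Nakayama
automorphism} is then the algebra automorphism $\alpha$ of $H$ determined by
$\tau(xy)=\tau(\alpha(y)x)$, or equivalently by
\begin{equation}\label{nak}
\tau(xy)=\tau(y\,\alpha^{-1}(x))\qquad\mbox{for all } x,y\in H.
\end{equation}
\end{Def}

We fix such a $\tau$, a basis $(B_w)_{w\in W}$ of $H$, and the dual basis
$(B_w^\vee)_{w\in W}$ given by $\tau(B_v^\vee B_w)=\delta_{v,w}$. Every
$x\in H$ satisfies
\begin{equation}\label{expand}
x=\sum_{w\in W}\tau(xB_w)B_w^\vee
\qquad\mbox{and}\qquad
\alpha^{-1}(x)=\sum_{w\in W}\tau(xB_w^\vee)B_w,
\end{equation}
where the second equation uses
$\tau(xB_w^\vee)=\tau(B_w^\vee\alpha^{-1}(x))$.

We need the following textbook facts, see \cite[\S\S5, 6 and (9.9)]{CR1}. The
ideal $J$ is nilpotent. The projective indecomposable modules are, up to
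isomorphism, the $eH$ with $e$ a primitive idempotent. Such a module has the
unique maximal submodule $eJ$ and is determined by its head $eH/eJ$. Its socle
is simple because $H$ is a Frobenius algebra, and $eHe=Ke\oplus eJe$ because
$K$ is a splitting field.

\begin{Not}[Adapted basis and normalising constant]
\label{notation}
Let $P$ be a projective indecomposable module with socle $S$ and head $V$. Put
$n:=\dim P$, $d:=\dim V$ and $m:=n-d$. Let $(b_i)_{i=1}^n$ be a basis of $P$
with coordinate functions $b_i^*$. As in \cite[Notation~3]{NS} we assume that
it is {\bf adapted}: the vectors $b_1,\ldots,b_d$ span $S$, the vectors
$b_1,\ldots,b_m$ span $\rad(P)$, and
\begin{equation}\label{adapted}
b_i^*(b_jh)=b_{i+m}^*(b_{j+m}\alpha(h))
\qquad\mbox{for } h\in H \mbox{ and } 1\le i,j\le d.
\end{equation}
From now on $i$ and $j$ range over $\{1,\ldots,d\}$. We write $p_i:=b_{i+m}$
and
\[ c:=\sum_{w\in W}b_1^*(b_1B_w)\,b_1^*(p_1B_w^\vee). \]
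\end{Not}

\noindent This is the constant called $c(1,1,1,1+m)$ in \cite{NS}. Since our
formulas depend only on the representing matrices, we may assume that $P=eH$
for a primitive idempotent $e$. Vectors of $P$ are thus elements of $H$.

Let $\sigma:P\to S$ be the linear map with $\sigma(\rad(P))=0$ and
$\sigma(p_j)=b_j$. Then \eqref{adapted} says precisely that
$\sigma(p\,\alpha(h))=\sigma(p)h$, that is,
\begin{equation}\label{twist}
\sigma(ph)=\sigma(p)\,\alpha^{-1}(h)\qquad\mbox{for } p\in P
\mbox{ and } h\in H.
\end{equation}

\begin{Rem}[Existence of adapted bases]
The theorem takes an adapted basis as given. For completeness we recall why
there is one, following \cite[Lemma~2]{NS}. As $S$ is a non-zero right ideal,
$\tau(S\alpha^{-1}(e))=\tau(eS)=\tau(S)\neq0$. Choose
$0\neq s\in S\alpha^{-1}(e)$ and define $\sigma(p):=s\,\alpha^{-1}(p)$. This
map satisfies \eqref{twist} and $\sigma(e)=s$. Since $S$ is simple, its image
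is $S$ and its kernel is the maximal submodule $\rad(P)$. If $P$ is not
simple, extend a basis $b_1,\ldots,b_d$ of $S$ to a basis of $\rad(P)$ and
append preimages of $b_1,\ldots,b_d$ under $\sigma$. If $P$ is simple,
everything below holds for an arbitrary basis with $p_j:=\sigma^{-1}(b_j)$.
\end{Rem}

\section{Factorising the sums}
\label{factor}

We keep Notation~\ref{notation}. By non-degeneracy there is $u_i\in H$ with
$\tau(u_ih)=b_i^*(eh)$ for all $h\in H$. Replacing $u_i$ by $u_ie$ does not
affect this, so we have
\begin{equation}\label{ui}
u_i\in He\qquad\mbox{and}\qquad b_i^*(p)=\tau(u_ip)
\quad\mbox{for all } p\in P.
\end{equation}
Hence \eqref{expand} with $x=u_ip_i$ reads
\begin{equation}\label{fact}
\sum_{w\in W}b_i^*(p_iB_w)B_w^\vee=u_ip_i
\qquad\mbox{and}\qquad
\sum_{w\in W}b_i^*(p_iB_w^\vee)B_w=\alpha^{-1}(u_ip_i).
\end{equation}

\begin{lemma}[Reversed products]
\label{reverse}
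We have $c\neq0$ and $p_ju_i\in\delta_{i,j}\,c\,e+eJe$.
\end{lemma}

\proofbeg
As $p_ju_i\in eHe$, there is $\lambda_{j,i}\in K$ with
$p_ju_i\in\lambda_{j,i}e+eJe$. Using \eqref{ui}, \eqref{nak}, \eqref{twist}
and $\sigma(eJ)=0$ in this order, we get
\[ \delta_{i,j}=\tau(u_ib_j)=\tau(b_j\alpha^{-1}(u_i))
   =\tau(\sigma(p_ju_i))=\lambda_{j,i}\,\tau(\sigma(e)). \]
Thus $\tau(\sigma(e))\neq0$ and $\lambda_{j,i}=\delta_{i,j}\lambda$ with
$\lambda:=\tau(\sigma(e))^{-1}$. In particular $p_1u_1p_1\in\lambda p_1+eJ$.
The definition of $c$ and the second equation in \eqref{fact} now give
\[ c=b_1^*(b_1\alpha^{-1}(u_1p_1))=b_1^*(\sigma(p_1u_1p_1))
    =b_1^*(\lambda b_1)=\lambda, \]
which proves both claims.
\pend

\section{Primitive Idempotents}
\label{primidpot}

Choose $a\ge1$ with $(eJe)^a=0$, for instance any $a$ with $J^a=0$. Let
$f\in\Z[X]$ be any polynomial such that
\begin{equation}\label{poly}
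X \mbox{ divides } f\qquad\mbox{and}\qquad (1-X)^a \mbox{ divides } 1-f.
\end{equation}
The simplest choice is $f=1-(1-X)^a$. The polynomial
$\sum_{s=0}^a\binom{2a}{s}X^{2a-s}(1-X)^s$ used in \cite{NS} also satisfies
\eqref{poly}, as one sees by expanding $1=(X+(1-X))^{2a}$.

\begin{theorem}[Primitive idempotents, {\cite[Theorem~14]{NS}}]
\label{primids}
In the situation of Notation~\ref{notation} the constant $c$ is non-zero, and
the following holds for $1\le i,j\le d$ with $i\neq j$ in the statements
involving $j$.
\begin{enumerate}
\item The elements
\[ \tilde e_i:=c^{-1}\sum_{w\in W}b_i^*(b_{i+m}B_w)B_w^\vee
   \qquad\mbox{and}\qquad e_i:=f(\tilde e_i) \]
satisfy $e_i^2=e_i$, $\;e_iH\cong P$ and $e_ie_j\in\rad(H)$.
\item Let $\bar P$ be a projective indecomposable module with head $S$. The
elements
\[ \tilde E_i:=c^{-1}\sum_{w\in W}b_i^*(b_{i+m}B_w^\vee)B_w
   \qquad\mbox{and}\qquad E_i:=f(\tilde E_i) \]
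satisfy $E_i^2=E_i$, $\;E_iH\cong\bar P$ and $E_iE_j\in\rad(H)$.
\end{enumerate}
\end{theorem}

\proofbeg
Lemma~\ref{reverse} shows that $c\neq0$, and \eqref{fact} shows that
$\tilde e_i=c^{-1}u_ip_i$ and $\tilde E_i=\alpha^{-1}(\tilde e_i)$.
\begin{enumerate}
\item By Lemma~\ref{reverse} the element $r:=e-c^{-1}p_iu_i$ lies in $eJe$.
From $p_i(1-\tilde e_i)=rp_i$ we obtain $p_i(1-\tilde e_i)^a=r^ap_i=0$. The
two conditions in \eqref{poly} therefore give, respectively,
\[ e_i\in u_iH\cap Hp_i\qquad\mbox{and}\qquad p_ie_i=p_i. \]
Write $e_i=qp_i$ with $q\in H$. Then $e_i^2=qp_ie_i=qp_i=e_i$. The
homomorphism
\[ e_iH\to P,\qquad x\mapsto p_ix \]
is injective, since $qp_ix=x$ for $x\in e_iH$. It is surjective, since its
image contains $p_ie_i=p_i$, which lies outside the unique maximal submodule
of $P$. Finally, for $i\neq j$ we have $e_ie_j\in Hp_iu_jH\subseteq J$ by
Lemma~\ref{reverse}.

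\item We have $E_i=\alpha^{-1}(e_i)$. Automorphisms preserve $J$ and primitive
idempotents, so by part (1) the $E_i$ are primitive idempotents with
$E_iE_j\in J$ for $i\neq j$. By \eqref{twist} we have
$b_iE_i=\sigma(p_ie_i)=b_i$. Hence $x\mapsto b_ix$ is a non-zero homomorphism
from the projective indecomposable module $E_iH$ to the simple module $S$, and
so $E_iH\cong\bar P$.
\pend
\end{enumerate}

\begin{Rem}[Independence of the polynomial]
The proof shows that $\tilde e_i(1-\tilde e_i)^a=0$. Two polynomials
satisfying \eqref{poly} differ by a multiple of $X(1-X)^a$, so they give the
same idempotents. In particular those of \cite{NS} are simply
\[ e_i=1-(1-\tilde e_i)^a\qquad\mbox{and}\qquad E_i=1-(1-\tilde E_i)^a. \]
\end{Rem}

\section{Application to decomposition maps}
\label{appldec}

Let $\Oh$ be a discrete valuation ring with field of fractions $K$ and residue
field $k$. Suppose that $\Lambda:=\sum_{w}\Oh B_w$ is a subring of $H$
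containing $1$, and write $k\Lambda:=k\otimes_\Oh\Lambda$. For a simple
$H$-module $L$ choose a full $\Lambda$-lattice $L_0\subseteq L$. The
decomposition number $d_{L,M}$ is the multiplicity of the simple
$k\Lambda$-module $M$ as a composition factor of $k\otimes_\Oh L_0$. It does
not depend on $L_0$, see \cite[7.4]{GP}.

The following is the criterion of \cite[Theorems~18 and~19]{NS}, where the
basis is scaled so that $c=1$. We state explicitly the integrality of the dual
basis, which is used tacitly there and holds for Iwahori-Hecke algebras. The
proof is the usual dimension count behind Brauer reciprocity.

\begin{Prop}[Trivial columns]
Suppose that all $B_w^\vee$ lie in $\Lambda$ and that, for some $i$, all the
numbers $c^{-1}b_i^*(b_{i+m}B_w)$ lie in $\Oh$. Then $e_i\in\Lambda$, and its
image $\bar e_i\in k\Lambda$ is a primitive idempotent. The head $M$ of
$\bar e_ik\Lambda$ satisfies $d_{V,M}=1$ and $d_{L,M}=0$ for all simple
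$L\not\cong V$.
\end{Prop}

\proofbeg
We have $\tilde e_i\in\Lambda$, and so $e_i\in\Lambda$ because $f\in\Z[X]$.
Since $L_0e_i$ is a direct summand of the $\Oh$-module $L_0$,
\[ \sum_M d_{L,M}\dim_k(M\bar e_i)=\dim_K(Le_i)=\dim_K\Hom_H(P,L), \]
where $M$ runs through the simple $k\Lambda$-modules up to isomorphism. The
right hand side is $1$ for $L\cong V$ and $0$ otherwise. Intersecting a
composition series of the regular module $H$ with $\Lambda$ shows that each
$M$ has $d_{L,M}>0$ for some $L$. Hence exactly one $M$ has $M\bar e_i\neq0$.
For this $M$ we have $\dim_k(M\bar e_i)=1$, and the $d_{L,M}$ are as claimed.
As $M\bar e_i\cong\Hom_{k\Lambda}(\bar e_ik\Lambda,M)$ for every $M$, the head
of $\bar e_ik\Lambda$ is this one simple module. Thus $\bar e_i$ is primitive.
\pend

\end{document}
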